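\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathfrak A}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\begin{abstract}
We determine which models of $\ZFC$, of any cardinality, belong to a multiverse satisfying the axioms of Gitman and Hamkins. Among the models whose natural numbers have countable cofinality, these are exactly the computably saturated models that are countable unions of internally finite sets of bounded size. In every uncountable cofinality, the Reverse Ultrapower axiom excludes models that the five original axioms allow.
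\end{abstract}

\title{The largest model of the multiverse axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hamkins \cite{Ham12} has argued that set theory studies a plurality of universes, none of them privileged, and he has proposed closure principles saying how rich that plurality should be. Gitman and Hamkins \cite{GH10} treated the coherence of these principles as a problem of model theory. One asks for a \emph{multiverse}, meaning a nonempty collection of models of $\ZFC$, that obeys them, and they showed that the countable computably saturated models are a solution. Our aim here is to find all the models that can take part in a solution.

We identify isomorphic models throughout. A structure $K$ is \emph{interpreted} in $M$ if its domain and membership relation are definable in $M$ with parameters. (By Scott's trick, allowing quotients adds nothing.) It is an \emph{element} of $M$ if these are sets of $M$. An \emph{internal embedding} of $M$ is an elementary embedding $j:M\to K$ such that $K$ is interpreted in $M$ and $j$ is definable in $M$ with parameters.

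\begin{definition}[Multiverse Axioms]
The five original axioms for a multiverse $\M$ are the following.
\begin{enumerate}
\item \emph{Realizability.} Every model of $\ZFC$ interpreted in a member of $\M$ belongs to $\M$.
\item \emph{Forcing Extension.} For each $M\in\M$ and each forcing notion $\mathbb P\in M$, some generic extension of $M$ by $\mathbb P$ belongs to $\M$.
\item \emph{Class Forcing Extension.} The same holds for each $\ZFC$-preserving class forcing definable in $M$.
\item \emph{Countability.} Each $M\in\M$ is an element of some $N\in\M$ that believes it to be countable.
\item \emph{Wellfoundedness Mirage.} Each $M\in\M$ is an element of some $N\in\M$ that believes it to be $\omega$-nonstandard.
\end{enumerate}
Following a suggestion of Reitz, \cite{GH10} adds three reverse axioms.
\begin{enumerate}
\item[(6)] \emph{Reverse Ultrapower.} Each $M\in\M$ is the internal ultrapower of some $M_0\in\M$ by a nonprincipal ultrafilter on $\omega$.
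\item[(7)] \emph{Strong Reverse Ultrapower.} For each $M\in\M$ and each ultrafilter $U\in M$, the model $M$ is the internal ultrapower of some $M_0\in\M$ by an ultrafilter that the ultrapower map sends to $U$.
\item[(8)] \emph{Reverse Embedding.} Suppose that certain formulas define an internal embedding of $M\in\M$, together with its target, from a parameter $z$. Then in some $M_0\in\M$ the same formulas define, from some $z_0$, an internal embedding $j_0:M_0\to M$ with $j_0(z_0)=z$.
\end{enumerate}
Two more principles appear in the published list of \cite{Ham12}.
\begin{enumerate}
\item[(9)] \emph{Reflection.} Each $M\in\M$ embeds elementarily into $V_\theta^N$, for some $N\in\M$ and $\theta$ with $V_\theta^N\prec N$.
\item[(10)] \emph{Absorption into $L$.} Each $M\in\M$ is a countable transitive set in some $N\in\M$ satisfying $V=L$.
\end{enumerate}
\end{definition}

Some details of the formulation deserve comment. No model is asked to believe that another satisfies its own, possibly nonstandard, version of $\ZFC$. A $\ZFC$-preserving class forcing is understood to have a definable forcing relation. In (8) it costs nothing to ask that the parameter itself be pulled back, since one can tag every element of the target with $z$ and so recover $z$ from the embedding. Clearly (8) implies (6) and (7). Finally, we have stated Realizability in the broad form that is verified in the proof in \cite{GH10}. The definition there is narrower, since it applies only when $M$ recognizes the interpreted model as satisfying $\ZFC$. We assume the broad form only for the necessity of the condition in part (c) of the main theorem. All our other results about these multiverses hold under either reading.

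Each axiom asks only for the existence of certain members, so a union of multiverses satisfying it again satisfies it. There is therefore a largest multiverse for any selection of the axioms. Gitman and Hamkins identified its countable members, since they also showed that the Mirage axiom forces computable saturation. They gave two kinds of uncountable example: the saturated models of a given size, when these exist, and the copy of their multiverse inside a nonstandard model of $\ZFC+\mathrm{Con}(\ZFC)$. Subsequent work has varied the axioms. Gorbow and Leigh \cite{GL22} study stronger forms in a theory of truth, again using countable computably saturated models, and Gitman, Godziszewski, Meadows and Williams study weaker forms (see \cite{God19}). We know of no earlier description of the uncountable members.

Our description uses two notions. A model $M$ of $\ZFC$ is \emph{$\kappa$-covered} if there is a single $d\in\omega^M$ such that $M$ is the union of at most $\kappa$ of its own sets, each having at most $d$ elements in the sense of $M$. We say \emph{countably covered} when $\kappa=\omega$. The countable models are the case $d=1$, but a nonstandard $d$ may have any infinite number of predecessors. The model $M$ is \emph{self-similar} if for every internal embedding $j:M\to K$ and every $z\in M$ there is an isomorphism $\pi:M\to K$ with $\pi(z)=j(z)$. By the \emph{cofinality} of $M$ we mean that of the linear order $\omega^M$.

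\begin{maintheorem}
Assume that $\ZFC$ is consistent.
\begin{enumerate}
\item[(a)] The computably saturated, countably covered models of $\ZFC$ satisfy all of the axioms \textup{(1)--(10)}. Every model of $\ZFC$ has an elementary extension of the same cardinality among them, and they include every model of countable cofinality that belongs to a multiverse satisfying \textup{(4)} and \textup{(5)}.
\item[(b)] The largest multiverse satisfying \textup{(1)--(5)} consists of the models of $\ZFC$ that some model of $\ZFC$ believes to be countable and computably saturated.
\item[(c)] The largest multiverse satisfying \textup{(1)--(8)} consists of the models of $\ZFC$ that are elements of a computably saturated $N\models\ZFC$ such that every model of $\ZFC$ interpreted in $N$ is self-similar.
\end{enumerate}
\end{maintheorem}

The theorem of \cite{GH10} is the countable case of (a). It follows from (a) that the multiverses in (b) and (c) have the same members of countable cofinality. Theorem \ref{T.Nonmodels} shows that they differ in every uncountable cofinality. In particular, the reverse axioms do not follow from the original five, although no multiverse of countable models can witness this.

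\section{Covered and Self-Similar Models of Set Theory}

This section isolates the restrictions that the axioms place on a single universe and proves the isomorphism theorem needed for the converse. A structure is \emph{computably saturated} if it realizes every finitely satisfiable computable type with finitely many parameters. We shall use three known facts about this notion.
\begin{itemize}
\item A structure in a finite language that is an element of an $\omega$-nonstandard model of $\ZFC$ is computably saturated \cite[\S2]{GH10}. The proof is an overspill argument, and it needs only a fixed finite fragment of $\ZFC$.
\item A computably saturated $M\models\ZFC$ has arbitrarily large ordinals $\theta$ with $V_\theta^M\prec M$ \cite{Sch80}. Indeed, the reflection theorem makes the relevant type finitely satisfiable.
\item (\emph{Chronic resplendency}.) Let $A$ be a countable computably saturated structure in a finite language, and let $\sigma$ be a sentence, with finitely many new symbols and with parameters $\bar a$ from $A$, that is consistent with the theory of $(A,\bar a)$. Then $A$ has a computably saturated expansion satisfying $\sigma$ (see \cite{BS76} and \cite[Chapter 15]{Kay91}).
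\end{itemize}
We also use without comment that a model of $\ZFC$ evaluates standard formulas correctly in the structures that are its elements.

\begin{lemma}\label{L.Interpreted}
Suppose that $M$ and $K$ are models of $\ZFC$ and that $K$ is interpreted in $M$.
\begin{enumerate}
\item[(i)] We may definably identify $\omega^M$ with an initial segment of $\omega^K$, preserving arithmetic. Any internal embedding $j:M\to K$ is the identity on this segment.
\item[(ii)] Every sequence of elements of $K$ that $M$ regards as finite is coded in $K$ by a sequence of the same length.
\item[(iii)] If $M$ is computably saturated, $\kappa$-saturated or $\kappa$-covered, then so is $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) are proved by induction on the natural numbers of $M$. The interpretation translates types over $K$ effectively into types over $M$, which gives the claims about saturation. If a set has size at most $d$ in $M$, then by (ii) those of its members that lie in $K$ form a set of size at most $d$ in $K$.
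\end{proof}

\begin{observation}\label{O.Necessary}
In a multiverse satisfying the Countability and Mirage axioms, every member is believed by some member to be countable and computably saturated. Moreover, if any model of $\ZFC$ believes this of a model $M\models\ZFC$, then $M$ is computably saturated and $\kappa$-covered, where $\kappa$ is the cofinality of $M$.
\end{observation}

\begin{proof}
Given a member $M$, choose members $N_1,N_2,N_3$ such that $M$ is an element of $N_1$, the model $N_2$ believes $N_1$ to be $\omega$-nonstandard, and $N_3$ believes $N_2$ to be countable. Then $N_3$ has $N_1$ and $M$ as countable elements. Since $\omega^{N_3}$ is an initial segment of $\omega^{N_2}$, it too believes that $N_1$ is $\omega$-nonstandard. By the first fact above, applied in $N_3$, it believes that $M$ is computably saturated.

Now suppose that $N$ believes $M$ to be countable and computably saturated. If $N$ is $\omega$-standard, then it is right about the saturation, and otherwise the first fact applies. In either case $M$ is computably saturated. Since $N$ believes $M$ to be $\omega$-nonstandard, some $d\in\omega^M$ lies above all of $\omega^N$. Let $e:\omega^N\to M$ be a bijection in $N$. For each $n\in\omega^N$, the elements $e(i)$ with $i<n$ form a set in $M$ of size $n<d$. The model $N$ also has an increasing cofinal map from $\omega^N$ to $\omega^M$, so $\omega^N$ has cofinality $\kappa$. Thus $\kappa$ many of these sets cover $M$.
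\end{proof}

Let $\M_\omega$ be the collection of computably saturated, countably covered models of $\ZFC$. For uncountable regular $\kappa$, let $\M_\kappa$ be the collection of $\kappa$-saturated, $\kappa$-covered models of $\ZFC$. The same arguments apply to all of these collections.

\begin{lemma}\label{L.Existence}
For each infinite regular $\kappa$, every model of $\ZFC$ has an elementary extension in $\M_\kappa$. When $\kappa=\omega$, the extension can be taken to have the same cardinality.
\end{lemma}

\begin{proof}
Pass first to an elementary extension with a nonstandard number $d$, and then build an elementary chain of length $\kappa$. At each stage, it is finitely satisfiable that a set of size at most $d$ contains every element of the current model. Realize this type in a $\kappa$-saturated extension or, when $\kappa=\omega$, in a computably saturated extension of the same size. The union of the chain is in $\M_\kappa$.
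\end{proof}

Suppose that $K\models\ZFC$ is interpreted in $M$ and that $E\in\omega^M$. Sequences $\bar a$ from $M$ and $\bar a'$ from $K$, of the same length, \emph{agree below $E$} if
\[
M\models\varphi(\bar a,i)\iff K\models\varphi(\bar a',i)
\]
for every formula $\varphi$ and every $i<E$. Let us say that $M$ has the \emph{bounded isomorphism property} if there is a nonzero $D\in\omega^M$ such that, whenever $K\models\ZFC$ is interpreted in $M$ and $a\in M$ and $a'\in K$ agree below $D$, some isomorphism from $M$ to $K$ sends $a$ to $a'$.

The next lemma replaces the classification of countable computably saturated models by theory and standard system. The device of coding types by numbers, at an exponential cost for each step, comes from work of Smory\'nski \cite{Smo82}, Kotlarski and Vencovsk\'a on countable models of arithmetic; see \cite{FKWY} for its history and a recent use. The point here is that one step of the construction can handle an entire covering set, however large that set is externally.

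\begin{keylemma}\label{L.Key}
Every $M\in\M_\kappa$ has the bounded isomorphism property. If $M$ is countable, then every nonstandard $D$ is a witness.
\end{keylemma}

\begin{proof}
Let $M$ be covered by sets of size at most $d$. Then $M$ has a family of at most $\kappa$ sequences of length $d$ whose entries exhaust it. By Lemma \ref{L.Interpreted}, so does every $K\models\ZFC$ interpreted in $M$, and $K$ is as saturated as $M$. In $M$, define $t(0)=d$ and $t(n+1)=2^{t(n)}$.

Suppose that $c\in\omega^M$ is nonstandard, and that $\bar a$ and $\bar a'$ have length less than $\kappa$ and agree below $t(c+2)$. We claim that for each $b\in M$ there is $b'\in K$, and for each $b'\in K$ there is $b\in M$, such that $\bar ab$ and $\bar a'b'$ agree below $E=t(c)$.

Fix $b\in M$. For each formula $\varphi$, let $w_\varphi<2^E$ be the number whose binary digits record the set $\{i<E\mid M\models\varphi(\bar a,b,i)\}$. We need to realize in $K$ the type consisting of the assertions
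\[
\forall i<E\ \bigl(\varphi(\bar a',y,i)\leftrightarrow\text{digit $i$ of $w_\varphi$ is $1$}\bigr).
\]
Finitely many of these assertions mention only finitely many numbers, each at most $t(c+1)$. These numbers have a common code that is bounded by a standard polynomial in $t(c+1)$, and so is less than $t(c+2)$. The statement that the assertions have a common solution is true in $M$ of $\bar a$ and this code, as $b$ shows. It is therefore true in $K$ of $\bar a'$ and the same code. So the type is finitely satisfiable.

If $\kappa$ is uncountable, the type has fewer than $\kappa$ parameters and is realized. If $\kappa=\omega$, then $\bar a$ is finite, and the computable saturation of $M$ gives one $w\in\omega^M$ coding a sequence that has $w_\varphi$ in position $\ulcorner\varphi\urcorner$ for every $\varphi$. The type can then be written as a computable type with parameters $\bar a'$, $E$ and $w$, and again it is realized. The other direction is symmetric. There the numbers $w_\varphi$ are computed in $K$, but they are less than $2^E$ and hence lie in $\omega^M$. Since $K$ is interpreted in $M$, we can again find $w$ in $M$. This proves the claim.

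Fix a decreasing sequence $\langle c_\alpha\mid\alpha<\kappa\rangle$ of nonstandard numbers with $c_{\alpha+1}=c_\alpha-2$. When $\kappa$ is uncountable, saturation allows us to continue it at limits. Let $D=t(c_0)$. Starting from $a$ and $a'$ that agree below $D$, apply the claim $\kappa$ times, going alternately forth and back, and maintaining agreement below $t(c_\alpha)$ at stage $\alpha$. Arrange that all the chosen sequences of length $d$, in $M$ and in $K$, are eventually listed. Whenever corresponding entries $s$ and $s'$ of the two lists are sequences of length $d$, put
\[
\pi(s(i))=s'(i)\qquad\text{for all }i<d.
\]
Every finite part of the lists agrees below some $t(c_\alpha)$, which exceeds $d$ and the codes of all pairs from $d$. So statements of the forms $s(i)=r(k)$, $s(i)\in r(k)$ and $s(i)=a$ transfer between the two sides. Thus $\pi$ is a well-defined isomorphism from $M$ onto $K$ with $\pi(a)=a'$.

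If $M$ is countable, take $d=1$. By overspill, any nonstandard number exceeds $t(c_0)$ for some nonstandard $c_0$.
\end{proof}

Gitman and Hamkins verified the Reverse Embedding axiom by showing that their models are self-similar. We prove next that there is no other way to satisfy it. The idea is to apply the axiom to an iteration of the given embedding whose order type is that of the negative integers, which one further step does not change. Iteration along linear orders goes back to Gaifman \cite{Gai74}. We also need his theorem from that paper (see also \cite[\S2]{Ena}) that every internal embedding $j:M\to K$ is \emph{cofinal}: each element of $K$ belongs, in the sense of $K$, to some $j(V_\alpha)$.

\begin{lemma}\label{L.Reverse}
A multiverse satisfies the Reverse Embedding axiom if and only if all its members are self-similar.
\end{lemma}

\begin{proof}
Suppose that $M$ is self-similar and that $j:M\to K$ is defined from $z$. Identify $K$ with $M$ by an isomorphism matching $j(z)$ with $z$. Then $M_0=M$ and $z_0=z$ witness the axiom.

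Conversely, assume the axiom, and consider a member $M$, an internal embedding $j:M\to K$ and an element $z\in M$. We may enlarge $z$ so that $j$ and $K$ are defined from it. Work in $M$. For a definable class or class structure $A$, let $j(A)$ be the one that $K$ defines by the same formulas, with the parameters moved by $j$. For $x\in K$, let $\alpha(x)$ be the least $\alpha$ with $K\models x\in j(V_\alpha)$. Then
\[
x\in j(A)\iff K\models x\in j(A\cap V_{\alpha(x)}),
\]
and similarly for pairs. Each question about $j(A)$ is thus decided, uniformly, by a specified set-sized part of $A$. It follows that
\[
\A_0=\langle V,\in\rangle,\qquad \A_{n+1}=j(\A_n)
\]
is a recursion along a set-like well-founded relation. So the structures $\A_n$, for $n\in\omega^M$, are uniformly definable from $z$.

The restriction of $j$ is an elementary map from $\A_n$ to $\A_{n+1}$. Let $\A^*$ be the direct limit, and write $[n,x]$ for the image in $\A^*$ of $x\in\A_n$, so that $[n,x]=[n+1,j(x)]$. By the elementary chain argument, applied to one standard formula at a time, each map $x\mapsto[n,x]$ is elementary. In particular, $j^*(x)=[0,x]$ is an internal embedding of $M$ into $\A^*$, defined from $z$.

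For a structure $\A$ with an element $w$, let $K(\A,w)$ be the structure that $\A$ defines by the formulas for $K$, with $w$ in place of $z$. Put $z_0=z$ and $z_{n+1}=j(z_n)$. Then for all $n\in\omega^M$,
\[
\A_{n+1}=K(\A_n,z_n).
\]
For $n=0$ both sides are $K$, and applying $j$ to the equation for $n$ gives the equation for $n+1$. Since $[n,z_n]=j^*(z)$, the structure $K(\A^*,j^*(z))$ consists of the elements $[n,x]$ with $x\in\A_{n+1}$, and its relation is inherited from the structures $\A_{n+1}$. Hence the shift
\[
\sigma([n+1,x])=[n,x]\qquad(x\in\A_{n+1})
\]
is a well-defined isomorphism from $\A^*$ onto $K(\A^*,j^*(z))$. Moreover,
\[
\sigma(j^*(z))=\sigma([1,j(z)])=[0,j(z)]=j^*(j(z)).
\]
By the elementarity of $j^*$, this is the value at $j^*(z)$ of the embedding that $\A^*$ defines from $j^*(z)$ by the formula for $j$.

These properties of $\sigma$ amount to one first-order statement about $z$, true in $M$. Now apply the Reverse Embedding axiom to $j^*$. We obtain a model $M_0$ and a parameter $p\in M_0$ such that the structure $\A^*$ defined in $M_0$ from $p$ is $M$, and the corresponding embedding sends $p$ to $z$. By elementarity, the statement is true of $p$ in $M_0$. There it says that $\sigma$ is an isomorphism from $M$ onto $K$ taking $z$ to $j(z)$.
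\end{proof}

The forcing axioms require no separate treatment, by an argument from \cite{GH10}.

\begin{lemma}\label{L.Forcing}
Realizability and Countability together imply both forcing axioms.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be a set forcing or a $\ZFC$-preserving class forcing of a member $M$, and let $M$ be countable in a member $N$. In $N$, construct a filter $G$ meeting every dense subclass of $\mathbb P$ that $N$ believes to be definable over $M$ with parameters. These include all the truly definable ones, so $G$ is $M$-generic. The model $N$ can form $M[G]$ as the quotient of the $\mathbb P$-names determined by $G$ and the atomic forcing relation. Thus $M[G]$ is a model of $\ZFC$ interpreted in $N$.
\end{proof}

There is a second source of models with the bounded isomorphism property. A structure $M$ is \emph{resplendent} if, whenever a sentence with finitely many new symbols and with parameters $\bar a$ is consistent with the theory of $(M,\bar a)$, it holds in some expansion of $M$. Resplendent models of $\ZFC$ are computably saturated \cite{BS76}. Gitman and Hamkins suggested that their lemmas should extend to such models, and the following confirms this. It is closely related to Henson's isomorphism property for nonstandard universes \cite{Hen74}, whose connection with resplendency was established by Jin and Shelah and by Schmerl (see \cite{Sch95}).

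\begin{lemma}\label{L.Resplendent}
A resplendent model $M$ of $\ZFC$ has the bounded isomorphism property, and every model of $\ZFC$ interpreted in it is resplendent.
\end{lemma}

\begin{proof}
Fix a nonstandard $D\in\omega^M$, and let $K\models\ZFC$ be interpreted in $M$. Given finitely many elements of $M$, take a countable computably saturated $M'\prec M$ containing them, $D$ and the parameters of the interpretation. Let $K'\prec K$ be the corresponding model interpreted in $M'$.

If $a$ and $a'$ agree below $D$, include them in $M'$. By Key Lemma \ref{L.Key}, $M'$ has an expansion by an isomorphism onto $K'$ taking $a$ to $a'$. By resplendency, $M$ has a corresponding expansion. Similarly, if $\sigma$ is consistent with the theory of $(K,\bar a)$, include $\bar a$ in $M'$. The countable computably saturated model $K'$ has an expansion satisfying $\sigma$. This is also an expansion of $M'$, and resplendency transfers its existence to $M$.
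\end{proof}

\section{Proof of Main Theorem}

We now have what we need for the three parts of the theorem. We recall the statement.

\begin{maintheorem*}
Assume that $\ZFC$ is consistent.
\begin{enumerate}
\item[(a)] $\M_\omega$ satisfies \textup{(1)--(10)}. It contains an elementary extension, of the same cardinality, of every model of $\ZFC$, and it contains every model of countable cofinality that belongs to a multiverse satisfying \textup{(4)} and \textup{(5)}.
\item[(b)] The largest multiverse satisfying \textup{(1)--(5)} consists of the models of $\ZFC$ that some model of $\ZFC$ believes to be countable and computably saturated.
\item[(c)] The largest multiverse satisfying \textup{(1)--(8)} consists of the models of $\ZFC$ that are elements of a computably saturated $N\models\ZFC$ such that every model of $\ZFC$ interpreted in $N$ is self-similar.
\end{enumerate}
\end{maintheorem*}

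\begin{proof}
(a) The last two assertions are Lemma \ref{L.Existence} and Observation \ref{O.Necessary}. In particular, $\M_\omega$ is nonempty. It satisfies Realizability by Lemma \ref{L.Interpreted}, and its members are computably saturated and have the bounded isomorphism property by Key Lemma \ref{L.Key}. We shall derive the remaining axioms from these facts alone. Fix a member $M$, a witness $D$ to its bounded isomorphism property, and $\theta$ with $V_\theta^M\prec M$.

Since $V_\theta^M$ agrees with $M$ below $D$, it is isomorphic to $M$. So $M$ itself witnesses the Reflection axiom for $M$.

For Countability and the Mirage axiom, choose in $M$ a countable $\omega$-nonstandard structure $k$ elementarily equivalent to $V_\theta$. For each $i\in\omega^M$, the model $M$ has a formula defining the $i$th natural number, so it believes that $k$ and $V_\theta$ satisfy the same formulas at $i$. Hence $k$ is a model of $\ZFC$ that agrees with $M$ below $D$, and $k\cong M$. Thus $M$ is an element of itself, which it believes to be countable and $\omega$-nonstandard. The forcing axioms now follow from Lemma \ref{L.Forcing}.

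If $j:M\to K$ is an internal embedding and $z\in M$, then $j$ fixes $\omega^M$ pointwise, so $z$ and $j(z)$ agree below $D$. Therefore $M$ is self-similar, and Lemma \ref{L.Reverse} gives the three reverse axioms.

For Absorption into $L$ we use Shoenfield absoluteness, as in \cite{Ham14}. Fix a nonstandard $c\in\omega^M$. In $M$, let $S$ be the set of sentences $\varphi(i)$ true in $V_\theta$, where $\varphi$ has G\"odel code less than $c$ and $i<D$ is named by its definition. Then $M$ believes that $S$ is finite and has a countable transitive model. The latter is a $\Sigma^1_2$ statement about a natural number, so $L^M$ has a countable transitive model $k$ of $S$. This model agrees with $M$ below $D$, so $k\cong M$. By Realizability, $L^M$ is in the multiverse.

\medskip
(b) Let $\mathcal P$ be the collection described. By Observation \ref{O.Necessary}, it includes every multiverse satisfying (4) and (5), and in particular $\M_\omega$. Suppose that $N$ believes $M\in\mathcal P$ to be countable and computably saturated. Then $N$ believes the same of every model interpreted in $M$, so $\mathcal P$ satisfies Realizability. By Lemma \ref{L.Forcing}, it remains to find $W\in\mathcal P$ that believes $M$ to be countable and $\omega$-nonstandard.

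If $N$ is $\omega$-standard, then $M\in\M_\omega$, and $W=M$ will do. Suppose that $N$ is $\omega$-nonstandard, and assume as we may that the domain of $M$ is $\omega^N$. For each standard $c$, the reflection and L\"owenheim--Skolem theorems show that $N$ satisfies the following statement:
\begin{quote}
There is a countable model of the first $c$ axioms of $\ZFC$ having an element that is isomorphic to $M$ and that it believes to be countable and $\omega$-nonstandard.
\end{quote}
By overspill, this holds for some nonstandard $c$. Working in $N$, transfer such a model to the domain of $M$. We obtain an expansion of $M$ by a new membership relation $\varepsilon$ and an isomorphism $f$ from $M$ to an element of the $\varepsilon$-model. A single sentence of $N$ expresses the displayed properties of $\varepsilon$ and $f$. By chronic resplendency in $N$, we can choose the expansion to be computably saturated in the sense of $N$. Let $W$ be its reduct to $\varepsilon$. Then $N$ believes $W$ to be countable and computably saturated, and $W\models\ZFC$ because $c$ is nonstandard. So $W\in\mathcal P$, and $f$ shows that $W$ is as required.

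\medskip
(c) Suppose that $M$ belongs to a multiverse satisfying (1)--(8). Then $M$ is an element of some member $N$, which is computably saturated by Observation \ref{O.Necessary}. Every model of $\ZFC$ interpreted in $N$ is a member by Realizability, and so is self-similar by Lemma \ref{L.Reverse}.

Conversely, suppose that $M$ is an element of such a model $N$. Choose $\theta$ so that $W=V_\theta^N$ is an elementary submodel of $N$ having $M$ as an element. In $N$, choose an $\omega$-nonstandard structure $k$ with domain $\omega$ that is elementarily equivalent to $V_\theta$. The Keisler--Shelah theorem \cite{She71} says that any two elementarily equivalent structures have isomorphic ultrapowers by some one ultrafilter. Applying it in $N$, we obtain an internal ultrapower embedding $j$ of $N$ for which the structures $j(V_\theta)$ and $j(k)$ are isomorphic. Since $N$ is interpreted in itself, it is self-similar. Using the parameter $\langle V_\theta,k\rangle$, we find that, externally,
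\[
W\cong j(V_\theta)\cong j(k)\cong k.
\]
Now $k$ is an element of $W$, and $W$ believes it to be countable and $\omega$-nonstandard.

Let $\M$ be the collection of models of $\ZFC$ interpreted in $W$. It contains $M$ and satisfies Realizability. Every $K\in\M$ is interpreted in $k$, so $K$ is a countable element of $W$. Since $\omega^k$ is an initial segment of $\omega^K$, the model $W$ also believes $K$ to be $\omega$-nonstandard. Thus $\M$ satisfies (4) and (5), and hence (2) and (3). Its members are interpreted in $N$ and so are self-similar. By Lemma \ref{L.Reverse}, it satisfies (6)--(8).
\end{proof}

The verification of the axioms in part (a) applies equally to $\M_\kappa$ and, by Lemma \ref{L.Resplendent}, to the resplendent models. Together with Observation \ref{O.Necessary}, this gives two extensions of the result of \cite{GH10} on saturated models.

\begin{corollary}\label{C.Saturated}
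Assume that $\ZFC$ is consistent.
\begin{enumerate}
\item[(i)] For every uncountable regular $\kappa$, the collection $\M_\kappa$ satisfies \textup{(1)--(10)}. It contains every $\kappa$-saturated model of cofinality $\kappa$ that belongs to a multiverse satisfying \textup{(4)} and \textup{(5)}.
\item[(ii)] The resplendent models of $\ZFC$ satisfy \textup{(1)--(10)}.
\end{enumerate}
\end{corollary}

One might now hope that the simple condition in part (b) always suffices for the reverse axioms, as it does in countable cofinality. This fails in every other cofinality. The first half of the proof adapts Schmerl's construction of rather classless models of arithmetic \cite{Sch81}.

\begin{theorem}\label{T.Nonmodels}
Let $T$ be a consistent completion of $\ZFC$, and let $\kappa$ be an uncountable regular cardinal. There is a model $K\models T$, of size and cofinality $\kappa$, that belongs to a multiverse satisfying \textup{(1)--(5)} but to no multiverse satisfying the Countability and Reverse Ultrapower axioms.
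\end{theorem}

\begin{proof}
Let $N_0\models T$ be countable and computably saturated. We first find $\lambda\in N_0$ such that $V_\lambda^{N_0}\models T$, and such that $N_0$ believes that $\lambda>\omega$ is a limit ordinal with an increasing cofinal map $F:\omega\to\lambda$ definable over $V_\lambda$ without parameters. This is a computable type, since the first requirement says that each sentence is absolute to $V_\lambda$. To satisfy a finite part of it, take a finite list of formulas closed under subformulas. Let $F(0)=\omega$, and let $F(n+1)$ be the least $\beta>F(n)$ such that $V_\beta$ contains witnesses for all true existential formulas on the list with parameters in $V_{F(n)}$. The listed formulas are absolute to $V_\lambda$ for $\lambda=\sup_nF(n)$, so the same recursion defines $F$ in $V_\lambda$.

In $N_0$, choose a countable computably saturated structure $k$ elementarily equivalent to $V_\lambda$, and a nonprincipal ultrafilter on $\omega$. Iterate the internal ultrapower by this ultrafilter $\kappa$ times, taking direct limits at limit stages. We regard the result as an elementary chain $\langle N_\alpha\mid\alpha\le\kappa\rangle$. Write $I_\alpha=\omega^{N_\alpha}$, and let $N=N_\kappa$ and $I=I_\kappa$. For $\alpha<\kappa$, we have $|N_\alpha|<\kappa$, and $I_\alpha$ is a proper initial segment of $I$. So $I$ has size and cofinality $\kappa$, while its proper initial segments are smaller.

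Let $K$ be the structure $k$ as computed in $N$. It is a model of $T$ of size and cofinality $\kappa$. By part (b) of the main theorem, it belongs to a multiverse satisfying (1)--(5).

We claim that a set $X\subseteq I$ belongs to $N$ whenever $X\cap n$ belongs to $N$ for every $n\in I$. Note first that if $Y\in N$ is a set of natural numbers and $\alpha<\kappa$, then some set in $N_\alpha$ agrees with $Y$ on $I_\alpha$. This is proved by induction on the stage at which $Y$ appears. If $Y=[g]$ first appears in $N_{\beta+1}$, where $\beta\ge\alpha$, then it agrees on $I_\beta$ with the set of $n$ that belong to $g(m)$ for almost all $m$, and this set is in $N_\beta$. Now, given $X$, it follows that for each limit $\alpha<\kappa$ some $Y_\alpha\in N_\alpha$ agrees with $X$ on $I_\alpha$. This $Y_\alpha$ appears before stage $\alpha$. By Fodor's lemma, stationarily many $Y_\alpha$ lie in one $N_\gamma$. As $|N_\gamma|<\kappa$, unboundedly many of them are the same set, and this set is $X$. The claim is proved.

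Suppose toward a contradiction that $K$ is the internal ultrapower of $K_0$ by a nonprincipal ultrafilter $U$ on $\omega$, where $K_0$ is countable in some model of $\ZFC$. Regard $K_0$ as an elementary submodel of $K$, and let $u=[\mathrm{id}]$. The number $u$ lies above the initial segment $\omega^{K_0}$ of $\omega^K$. We record three features of the ultrapower.
\begin{enumerate}
\item[(i)] Every set of $K$ is a subset of a set in $K_0$.
\item[(ii)] If $B\in K_0$ and $K\models x\in B$, then $x=f(u)$ for some $f:\omega\to B$ in $K_0$.
\item[(iii)] If $A=[g]\in K$ and $b\in K_0$, then some $B\subseteq b$ in $K_0$ has the same members from $K_0$ as $A\cap b$. Namely, let $B=\{x\in b\mid x\in g(m)\text{ for $U$-almost all }m\}$.
\end{enumerate}

We show next that $K_0$, as a subset of $K$, belongs to $N$. Since $K_0$ is countable in some model, $|\omega^{K_0}|=|K_0|=\kappa$. Both $\omega^{K_0}$ and $I$ are initial segments of $\omega^K$, so $I\subseteq\omega^{K_0}$. Let $e:I\to K$ be a bijection in $N$, and let $X=\{i\in I\mid e(i)\in K_0\}$. For $n\in I$, the sequence $e\upharpoonright n$ is coded in $K$ by some $[g]$. For $i<n$, we have $i\in X$ exactly when the function $m\mapsto g(m)(i)$ is constant on a set in $U$. Hence $X\cap n$ is a set in $K_0$. Its binary code is less than $2^n$, and so lies in $I$. Thus $X\cap n\in N$. By the claim, $X$ belongs to $N$, and therefore so does $K_0$.

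From now on, a \emph{class} is a subset of $K$ that $N$ believes to be definable over $K$ without parameters, possibly by a nonstandard formula. The model $N$ believes that $K$ is elementarily equivalent to $V_\lambda$. Consequently, $K$ satisfies separation for all classes, as well as collection for families indexed by a natural number of $K$. Call a class $A$ \emph{tame} if $A\cap b\in K_0$ for every $b\in K_0$. Since $K_0\in N$, tameness is expressible in $N$. We shall prove that every class is tame.

A class defined by a standard formula with parameters from $I$ is tame, because $I\subseteq K_0\prec K$. The complement of a tame class is also tame. Suppose that $A$ is tame, and consider $C=\dom(A)=\{x\mid\exists y\,\langle x,y\rangle\in A\}$. Fix $b\in K_0$. By separation and (iii), there is $B\subseteq b$ in $K_0$ with the same members from $K_0$ as $C\cap b$. For each $c\in K_0$, the set
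\[
C_c=\dom(A\cap(b\times c))
\]
lies in $K_0$. Its members from $K_0$ belong to $B$, so $C_c\subseteq B$ by elementarity. By (i), the sets $C_c$ cover $C\cap b$, so $C\cap b\subseteq B$.

For the reverse inclusion, let $x\in B$, and write $x=f(u)$ as in (ii). Use collection to gather witnesses for those $f(i)$ with $i\le u$ that belong to $C$. By (i), there is then $c\in K_0$ such that all these $f(i)$ belong to $C_c$. For every $i\in\omega^{K_0}$, we have $i<u$, and $f(i)$ is a member of $B$ from $K_0$. So $f(i)\in C$, and hence $f(i)\in C_c$. Thus $K_0$ satisfies that the range of $f$ is contained in $C_c$. By elementarity, $x=f(u)\in C_c\subseteq C$. We conclude that $C\cap b=B$, and so $C$ is tame.

By prenex normal form in $N$, every class is obtained by an $N$-finite sequence of complements and domains from a class of the form
\[
\{\langle\cdots\langle\langle x,y_1\rangle,y_2\rangle\cdots,y_n\rangle\mid\psi(x,y_1,\ldots,y_n)\},
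\]
with $\psi$ quantifier-free. Such a class is defined by one standard formula from $n$ and the code of $\psi$, both of which are in $I$, and so it is tame. Induction in $N$ now shows that every class is tame.

In particular, the definition of $F$ gives a tame class that is an increasing cofinal map from $\omega^K$ to the ordinals of $K$. By (i), choose an ordinal $\alpha\in K_0$ above $F(u)$. Then $F\cap(\omega\times\alpha)$ lies in $K_0$. Its domain is a bounded set of natural numbers containing $u$. The maximum of this set lies in $K_0$ and is at least $u$, which is impossible because $u$ is above $\omega^{K_0}$.
\end{proof}

The length of the iteration is essential here. If we run the same construction for $\omega_1+\omega$ steps, then the resulting model $K$ has countable cofinality, and so it belongs to $\M_\omega$. It has size $\aleph_1$, and yet some of its nonstandard numbers have only countably many predecessors. It is therefore not resplendent, since every infinite definable subset of a resplendent model has the size of the model. Thus part (a) of the main theorem does not follow from Corollary \ref{C.Saturated}(ii).

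Finally, the criteria in (a) and Corollary \ref{C.Saturated}(i) mention only the model in question, whereas the criterion in (c) refers to a second model $N$. For the covered and resplendent models above, $N$ can be taken to be $M$ itself. We do not know whether this is always possible, that is, whether every member of a multiverse satisfying (1)--(8) is isomorphic to one of its own elements.

\end{document}
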